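\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Planar graphs without 5-cycles and intersecting triangles are $(1,0,0)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $(1,0,0)$-colorable if its vertices can be split into two independent sets and a set inducing maximum degree at most one. The Bordeaux Conjecture asserts that a planar graph with no $5$-cycle and no two triangles sharing a vertex is $3$-colorable. Liu, Li and Yu showed that these graphs are $(2,0,0)$-colorable and $(1,1,0)$-colorable. We strengthen both results by proving that they are $(1,0,0)$-colorable. More generally, if a planar graph has no $5$-cycle and no two triangles sharing an edge, then its vertices can be split into two independent sets and a third set in which no vertex has more neighbors than it has incident triangles.
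\end{abstract}

\maketitle

\section{Introduction}

A {\em $(c_1,c_2,c_3)$-coloring} of a graph assigns the colors $1,2,3$ to its vertices so that a vertex of color $i$ has at most $c_i$ neighbors of color $i$. The case $(0,0,0)$ is proper $3$-coloring. By Gr\"otzsch's theorem \cite{G59}, triangle-free planar graphs are $3$-colorable. For forty years the best known proposal for admitting triangles was the following.

\begin{con}[Steinberg, see \cite{S93}]\label{steinberg}
A planar graph with no cycle of length $4$ or $5$ is $3$-colorable.
\end{con}

Cohen-Addad, Hebdige, Kr\'al', Li and Salgado \cite{CHKLS17} disproved it. The graphs in question are nevertheless $(1,1,0)$-colorable \cite{HY13,XMW14} and $(2,0,0)$-colorable \cite{CWLX16}. Jin, Kang, Liu and Wang \cite{JKLW20} ask whether they are $(1,0,0)$-colorable, and prove the corresponding statement with $4$- and $6$-cycles forbidden.

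Two triangles are {\em intersecting} if they have a common vertex, and {\em adjacent} if they have a common edge. The Bordeaux Conjecture permits $4$-cycles but keeps the triangles apart.

\begin{con}[Borodin and Raspaud \cite{BR03}]\label{bordeaux}
If a planar graph has neither $5$-cycles nor intersecting triangles, then it is $3$-colorable.
\end{con}

The conclusion is known when any two triangles are at distance at least four \cite{BR03}, at least three \cite{BG04,X07}, and at least two \cite{BG11}. Let $\mathcal G$ be the class of graphs in Conjecture~\ref{bordeaux}, and let $\mathcal F\supseteq\mathcal G$ be the class of planar graphs with neither $5$-cycles nor adjacent triangles. The example in \cite{CHKLS17} shows that not all graphs in $\mathcal F$ are $3$-colorable.

Xu \cite{X08} obtained $(1,1,1)$-colorings for $\mathcal F$. Liu, Li and Yu obtained $(2,0,0)$-colorings \cite{LLY15} and $(1,1,0)$-colorings \cite{LLY16} for $\mathcal G$, and Huang, Li and Yu \cite{HLY18} extended the latter result to $\mathcal F$. We prove that the defects can be confined to one color and bounded by the number of incident triangles.

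\begin{thm}\label{main}
Every graph in $\mathcal F$ can be colored with $1,2,3$ so that the color classes $2$ and $3$ are independent, and each vertex $v$ of color $1$ has at most $t(v)$ neighbors of color $1$, where $t(v)$ is the number of triangles containing $v$.
\end{thm}

For graphs in $\mathcal G$ we have $t(v)\le1$, which gives a common strengthening of the colorability results of \cite{LLY15} and \cite{LLY16}.

\begin{thm}\label{main-1}
Every graph in $\mathcal G$ is $(1,0,0)$-colorable. Moreover, the coloring can be chosen so that both ends of every monochromatic edge lie on triangles.
\end{thm}

The only stronger assertion of the form ``every graph in $\mathcal G$ is $(c_1,c_2,c_3)$-colorable'' is Conjecture~\ref{bordeaux} itself. We do not settle that conjecture, nor the question from \cite{JKLW20}.

The proofs in \cite{LLY15,LLY16} extend a coloring of one short cycle. We allow an arbitrary precolored set and control it by a potential function. The potential method and its ``gap lemma'' are due to earlier authors; see Kostochka and Yancey \cite{KY14} and, for a version with precolored vertices, Cranston and Yancey \cite{CY20}. Weights on the faces of subgraphs are used by Dvo\v r\'ak, Kr\'al' and Thomas \cite{DKT18}. Identifying opposite vertices of a $4$-face is a classical reduction, also used in \cite{LLY16}, and our notion of extension is modeled on the superextensions of that paper. No result from these papers is needed in the proof.

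Section~\ref{prelim} introduces the potential and reduces Theorem~\ref{main} to an extension theorem. Section~\ref{reduce} studies a smallest counterexample to the extension theorem, and Section~\ref{discharging} excludes it by discharging.

\section{Preliminaries}\label{prelim}

All graphs are finite and simple. A $j$-vertex has degree $j$, and a $j^+$-vertex has degree at least $j$. We write $[A]$ for $1$ if the statement $A$ holds and for $0$ otherwise. Faces are open subsets of the plane. For a face $W$, let $d(W)$ be the total length of its boundary walks and $k(W)$ the number of components of its boundary. If the interior of a cycle is a face, we identify the cycle with that face.

Suppose that some pairwise edge-disjoint triangles of a graph are {\em marked}. A vertex or an edge is {\em marked} if it lies on a marked triangle. The marked triangles of a subgraph are those contained in it. A coloring with $1,2,3$ is {\em good} if
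\begin{enumerate}[(G1)]
\item every monochromatic edge has color $1$;
\item no vertex lies on more monochromatic edges than marked triangles;
\item the unmarked monochromatic edges form a matching, and each marked triangle has at most one monochromatic edge.
\end{enumerate}

A {\em system} is a plane graph $G$, with vertex set $V$, together with
\begin{itemize}
\item a set of marked triangles, the interior of each being a face;
\item a set of $4$-cycles without marked edges, called {\em squares}, the interior of each being a face;
\item a set $P\subseteq V$ and a good coloring $\varphi$ of $G[P]$;
\item a matching of {\em light} edges, each joining an unmarked vertex to a vertex of $P$ that has degree $1$ and color $1$.
\end{itemize}
We always put $Y=V\setminus P$. An {\em extension} is a good coloring of $G$ that agrees with $\varphi$ and in which every monochromatic edge between $P$ and $Y$ is marked. For $U\subseteq Y$, the system $G-U$ keeps the marked triangles, squares and light edges that avoid $U$.

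Let $H$ be a subgraph of a system $G$. A face of $H$ is {\em flat} if all faces of $G$ contained in it are squares. In particular, flat faces are bounded. Let $t(H)$, $r(H)$ and $\ell(H)$ count the marked triangles, flat faces and light edges of $H$. The {\em potential} of $H$ is
\[
\pi(H)=6|V(H)|-4|E(H)|+3t(H)+2r(H)+\ell(H).
\]
The {\em weight} of a face $W$ of $H$ with $\ell(W)$ light edges on its boundary is
\[
s(W)=d(W)+6k(W)-12+3[W\text{ is a marked triangle}]+2[W\text{ is flat}]+\ell(W).
\]
For $S\subseteq V$ we write $\pi(S)=\pi(G[S])$. We define $\pi_0(S)$ in the same way, with $r$ replaced by the number of squares in $G[S]$. The set $S$ is {\em closed} if no flat face of $G[S]$ contains a vertex.

For disjoint $R,X\subseteq V$, let $e_R(X)$ be the number of edges of $G[R\cup X]$ that meet $X$. We call $X$ {\em plain over $R$} if no marked triangle and no light edge of $G[R\cup X]$ meets $X$.

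\begin{prop}\label{basic}
Let $H$ and $H'$ be subgraphs of a system $G$.
\begin{enumerate}[(a)]
\item $\pi(H)=12+\sum_W s(W)$, where $W$ ranges over the faces of $H$.
\item Adding an edge of $G$ between two vertices of $H$ lowers $\pi$. It raises $r$ by at most $1$, and leaves $r$ unchanged if the edge is marked or joins two components.
\item Let a flat face $W$ of $H$ contain $n$ vertices and $e$ edges of $G$. Unless $W$ is the interior of a $4$-cycle, we have $e>2n$, and adding these vertices and edges to $H$ lowers $\pi$ by at least $2$.
\item $r(H\cup H')+r(H\cap H')\ge r(H)+r(H')$.
\item If $S$ is closed, then the flat faces of $G[S]$ are its squares, so $\pi(S)=\pi_0(S)$. Moreover, every union of components of $G[S]$ is closed.
\item If $X$ is plain over $R$, $G[X]$ is connected, and $X$ has neighbors in exactly $\kappa\ge1$ components of $G[R]$, then
$\pi(R\cup X)-\pi(R)\le 4|X|-2e_R(X)-2(\kappa-1)$.
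\end{enumerate}
\end{prop}

\begin{proof}
(a) If $H$ has $f$ faces and $c$ components, then $\sum d(W)=2|E(H)|$, $\sum k(W)=f+c-1$ and $|V(H)|-|E(H)|+f=c+1$. Each light edge lies on exactly one face. The formula follows.

(b) An edge joining two components splits no face; this covers light edges. Any other edge splits one face in two. Both parts are flat exactly when the old face was flat, and neither is flat when the edge is marked. The new edge costs $4$, and the other terms of $\pi$ gain at most $3$.

(c) Let $W$ contain $q$ squares. Then $4q=2e+d(W)$, and $n-e+q=2-k(W)$ by Euler's formula. Hence $2(e-2n)=d(W)+4k(W)-8$, and $\pi$ changes by $6n-4e+2(q-1)=10-d(W)-6k(W)$. Since $d(W)$ is even and the boundary of $W$ contains a cycle, $d(W)\ge4$. If $d(W)=4$ and $k(W)=1$, then $W$ is the interior of a $4$-cycle. Otherwise both conclusions hold.

(d) The sets of squares whose boundary modulo $2$ lies in $H$ form a vector space over $\mathbb F_2$, with a basis given by the flat faces of $H$. The spaces of $H$ and $H'$ lie in that of $H\cup H'$ and intersect in that of $H\cap H'$.

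(e) A face of $G[S]$ that contains no vertex is a face of $G$. This gives the first claim. Let $Z$ be a union of components of $G[S]$, and $W$ a flat face of $G[Z]$. The faces of $G[S]$ in $W$ are flat, so they are squares and have connected boundaries. Thus $W$ contains no other component of $G[S]$, and is itself a square.

(f) Add the vertices of $X$, then $|X|+\kappa-1$ edges that each join two components, and then the remaining edges. By (b), $r$ rises by at most $e_R(X)-|X|-\kappa+1$.
\end{proof}

For $X\subseteq Y$ and a bounded face $W$ of $G[X]$, put
\[
\eps(X,W)=\sum_{W'\subseteq W}s(W')-\pi(P\cap W),
\]
where $W'$ ranges over the faces of $G[P\cup X]$ contained in $W$. A system is {\em admissible} if
\begin{enumerate}
\item[(A1)] $\pi(P\cup X)\ge\pi(P)-2$ for every $X\subseteq Y$;
\item[(A2)] $e_P(X)\le2|X|$ for every $X\subseteq Y$ that is plain over $P$;
\item[(A3)] $\eps(X,W)\ge0$ for every $X\subseteq Y$ and every bounded face $W$ of $G[X]$.
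\end{enumerate}
Conditions (A1) and (A2) limit how tightly $Y$ is attached to $P$. Condition (A3) replaces the restriction on short cycles by one that survives our reductions.

\begin{thm}\label{ext}
Every admissible system has an extension.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{ext}]
We show by induction on the number of vertices that a plane graph $G\in\mathcal F$, with all its triangles marked, has a good coloring. Assume that $G$ is nonempty, and draw a new disjoint $4$-cycle around it. Among the $3$- and $4$-cycles with a vertex inside, choose $C$ so that the set $Y$ of vertices inside it is smallest. Color $G-Y$ by induction, and color the new $4$-cycle properly.

In a graph of $\mathcal F$, a $4$-cycle has no chord and shares no edge with a triangle. Let $K$ be the graph induced by $V(C)\cup Y$. By the choice of $C$, the interior of every other $3$- or $4$-cycle of $K$ is a face. Take these cycles as the marked triangles and squares of $K$. At each $v\in V(C)$ attach, outside $C$, as many new marked triangles as there are monochromatic edges of $C$ at $v$, and color the two new vertices of each with $2$ and $3$. Let $P$ consist of $V(C)$ and these new vertices. By (G3) the monochromatic edges of $C$ form a matching, so the coloring of $P$ is good. We obtain a system with no light edges, and we check that it is admissible.

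Let $X\subseteq Y$, and let $W$ be a bounded face of $K[X]$ or of $K[V(C)\cup X]$ with $s(W)<0$. Then $k(W)=1$ and $d(W)\le5$, so the boundary of $W$ contains a $3$- or $4$-cycle enclosing $W$. Marked triangles and squares have weight $0$, so this cycle is $C$. Since no vertex of $P$ lies in a bounded face of $K[X]$, this proves (A3). It also shows that at most one bounded face of $K[V(C)\cup X]$ has negative weight, and that this weight is at least $|C|-6$. As a face of the graph induced by $P$, the interior of $C$ has weight at most $|C|-4$. So (A1) follows from Proposition~\ref{basic}(a). If $X$ is plain over $P$, then $K[V(C)\cup X]$ is triangle-free once we delete an edge of $C$ in the case $|C|=3$. A triangle-free planar graph on $n\ge3$ vertices has at most $2n-4$ edges, which gives (A2).

Take an extension. Every monochromatic edge from a vertex $v\in V(C)$ to $Y$ is marked. By (G2) and the choice of the attached triangles, the number of such edges is at most the number of triangles at $v$ that meet $Y$. Hence the colorings of $Y$ and $G-Y$ combine to a good coloring of $G$.
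\end{proof}

\section{Special configurations}\label{reduce}

From now on, $G$ is an admissible system that has no extension, with $|Y|$ as small as possible. Clearly $Y\ne\emptyset$.

\begin{lem}\label{closed}
Let $P\subseteq R\subsetneq V$.
\begin{enumerate}[(1)]
\item If $R$ is closed, then the system $G[R]$ has an extension.
\item If $R$ is not closed, then some $X\subseteq V\setminus R$ is plain over $R$ and has $e_R(X)>2|X|$.
\end{enumerate}
In particular, $P$ is closed.
\end{lem}

\begin{proof}
(1) By Proposition~\ref{basic}(e), a subgraph of $G[R]$ has the same flat faces in the system $G[R]$ as in $G$. So $G[R]$ is admissible, and minimality applies.

(2) Let $X\neq\emptyset$ be the set of vertices in a flat face $W$ of $G[R]$. All edges meeting $X$ lie on squares, so $X$ is plain over $R$. By Proposition~\ref{basic}(c) we are done unless $W$ is the interior of a $4$-cycle $u_1u_2u_3u_4$. In that case delete $X$ and declare this cycle a square. The flat faces of the remaining subgraphs do not change, so the new system is admissible and has an extension $\psi$.

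By (G1), the sets $\{\psi(u_1),\psi(u_3)\}$ and $\{\psi(u_2),\psi(u_4)\}$ are not the same two-element set. So there are distinct colors $\alpha\notin\{\psi(u_2),\psi(u_4)\}$ and $\beta\notin\{\psi(u_1),\psi(u_3)\}$. The part of $G$ in the closure of $W$ is bipartite. Give $\alpha$ to the vertices of $X$ on the side of $u_1$, and $\beta$ to the others. This is an extension of $G$, a contradiction.

The last assertion follows from (2) and (A2).
\end{proof}

If $W$ is a face of $G[X]$ with $X\subseteq Y$, then $P\cap W$ is a union of components of $G[P]$. Hence $\pi(P\cap W)=\pi_0(P\cap W)$. In particular, this quantity is additive when $W$ is divided into the faces of a larger induced subgraph of $G[Y]$.

\begin{lem}\label{short}
Let $X\subseteq Y$, and let $W$ be a bounded face of $G[X]$ with $k(W)=1$ that is not a marked triangle. Then $\eps(X,W)\le d(W)-4$. If $X=Y$ and $W$ is not a square, then $\eps(X,W)\le d(W)-6$. Consequently, every triangle of $G[Y]$ is marked.
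\end{lem}

\begin{proof}
Let $H$ be the disjoint union of $G[X]$ and $G[P\cap W]$, and let $O$ be the unbounded face of $G[P\cap W]$. The faces of $H$ in $W$ are the bounded faces of $G[P\cap W]$ and one more face $W_0$, with $s(W_0)=s(O)+d(W)+6+2[W_0\text{ is flat}]$. By Proposition~\ref{basic}(a), their total weight is
\[
\pi(P\cap W)+d(W)-6+2[W_0\text{ is flat}].
\]
Adding the edges between $X$ and $P\cap W$ can only lower this total, which proves the first bound. Suppose that $X=Y$, that $W_0$ is flat and that $W$ is not a square. Then $P\cap W\ne\emptyset$, so $k(W_0)\ge2$. The added edges are all that $G$ has in $W_0$, so they lower the total by at least $2$, by Proposition~\ref{basic}(c). This proves the second bound. Finally, if $X$ were the vertex set of an unmarked triangle, the first bound would contradict (A3).
\end{proof}

It follows that a nonempty set $X\subseteq Y$ that is plain over some $R$ induces a triangle-free planar graph, which has fewer than $2|X|$ edges. So the requirement $\kappa\ge1$ in Proposition~\ref{basic}(f) holds whenever $e_R(X)\ge2|X|$.

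Choose a {\em root} $v_0\in Y$ incident with the unbounded face of $G[Y]$. Everything below holds for each choice of the root, and there are at least three choices when $|Y|\ge3$. Put $\lambda=\pi(G)-\pi(P)+2$, so that $\lambda\ge0$ by (A1). For $U\subseteq Y$ define
\[
g(U)=\pi(G-U)-\pi(G),\qquad \sigma(U)=g(U)+\lambda[v_0\in U].
\]
Then $\sigma(\emptyset)=0$ and $\sigma(Y)=2$. By Proposition~\ref{basic}(a), if $U$ is partitioned into sets $U_i$ according to the faces of $G-U$, then $\sigma(U)=\sum_i\sigma(U_i)$.

The function $\sigma$ bounds the room to spare in (A1) and (A3). For $X\subseteq Y$ and a bounded face $W$ of $G[X]$ we have
\begin{align}
\pi(P\cup X)-\pi(P)+2&=g(Y\setminus X)+\lambda\ \ge\ \sigma(Y\setminus X),\label{room1}\\
\eps(X,W)&=\sum_{W'\subseteq W}\eps(Y,W')+g(Y\cap W)\ \ge\ \sigma(Y\cap W).\label{room2}
\end{align}
In \eqref{room2}, $W'$ ranges over the faces of $G[Y]$ in $W$. The equality comes from Proposition~\ref{basic}(a), and the inequality from $\eps(Y,W')\ge0$ and $v_0\notin W$.

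The next statement is our gap lemma.

\begin{lem}\label{gap}
If $\emptyset\ne U\subsetneq Y$, then $\sigma(U)\ge2$. If equality holds, then $U$ meets no marked triangle and no light edge, more than $2|U|$ edges meet $U$, $g(U)=2$, and $U$ has neighbors in only one component of $G-U$.
\end{lem}

\begin{proof}
Let $m\le2$ be the minimum of $\sigma$ over the nonempty subsets of $Y$, and suppose that it is attained by some $U\neq Y$. It suffices to show that $m=2$ and that $U$ has the listed properties. Put $R=V\setminus U$. For $\emptyset\ne X\subseteq U$,
\begin{equation}\label{gain}
\pi(R\cup X)-\pi(R)\ge\sigma(U\setminus X)-\sigma(U)\ge
\begin{cases}0&\text{if }X\ne U,\\ -m&\text{if }X=U.\end{cases}
\end{equation}

Suppose first that some $X\subseteq U$ is plain over $R$ and has $e_R(X)>2|X|$. Passing to a component, we may take $G[X]$ connected. By Proposition~\ref{basic}(f), the left side of \eqref{gain} is at most $-2\kappa$. This forces $X=U$, $m=2$, $\kappa=1$ and $g(U)=2$, as required.

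Suppose now that there is no such $X$. By Lemma~\ref{closed}, $R$ is closed and $G[R]$ has an extension. Regard $G$ as a system in which all of $R$ is precolored by this extension. It has fewer uncolored vertices, and any extension of it is an extension of the original system. So we reach a contradiction by showing that it is admissible. Condition (A1) follows from \eqref{gain}, and (A2) is our assumption.

For (A3), let $X\subseteq U$, let $W$ be a bounded face of $G[X]$, and put $I=(R\setminus P)\cap W$. We claim that $R\setminus I$ is closed. Since $R$ is closed, a flat face of $G[R\setminus I]$ contains no vertex of $U$, so it lies entirely inside or entirely outside $W$. It is a face of $G[P]$ in the first case and of $G[R]$ in the second, so it contains no vertex. This proves the claim.

As $v_0\notin I$ and $\sigma(U\cup I)\ge\sigma(U)$, we get $\pi_0(R\setminus I)\ge\pi_0(R)$. No edge joins $R\cap W$ to $R\setminus W$, so
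\[
\pi_0(P\cap W)\ge\pi_0(R\cap W)=\pi(R\cap W).
\]
Now sum (A3), for the original system, over the faces of $G[X\cup I]$ in $W$. This shows that the faces of $G[R\cup X]$ in $W$ have total weight at least $\pi_0(P\cap W)$. Hence (A3) holds in the new system.
\end{proof}

\begin{lem}\label{degree}
Let $v\in Y$.
\begin{enumerate}[(1)]
\item The system $G-v$ has an extension. Consequently, $d(v)\ge3$.
\item If $\emptyset\ne X\subsetneq Y$ is plain over $P$, then $e_P(X)<2|X|$.
\item Either $v$ has at most one neighbor in $P$, or it has exactly two and they form a marked triangle with $v$. In particular, $|Y|\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On passing to the system $G-v$, a subgraph gains no flat face, and can lose only the one containing $v$. So $\pi(P\cup X)-\pi(P)$ drops by at most $2$. Likewise $\eps(X,W)$ drops by at most $2$, and only if $v\in W$. By \eqref{room1}, \eqref{room2} and Lemma~\ref{gap}, $G-v$ is admissible and thus has an extension. If $d(v)\le2$, we could then color $v$ differently from its neighbors.

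(2) Otherwise, by (A2), we may assume that $G[X]$ is connected and $e_P(X)=2|X|$. Proposition~\ref{basic}(f) and \eqref{room1} give $\sigma(Y\setminus X)\le2$. By the equality case of Lemma~\ref{gap}, $Y$ is plain over $P$ and $e_P(Y)>2|X|+2|Y\setminus X|$, contrary to (A2).

(3) Let $v$ have at least two neighbors in $P$, and put $\Delta=\pi(P\cup\{v\})-\pi(P)$. If it has exactly two, then $Y\ne\{v\}$ by (1). So (A2) and (2) show that $\{v\}$ is not plain over $P$.

Suppose that $v$ lies on a light edge. By Proposition~\ref{basic}(b), $\Delta\le6-3-4=-1$, and a third neighbor in $P$ would give $\Delta\le-3$, contrary to (A1). So $Y\neq\{v\}$, and $\sigma(Y\setminus\{v\})\le1$ by \eqref{room1}, contrary to Lemma~\ref{gap}.

Hence $v$ forms a marked triangle with two vertices of $P$. If there were a third edge from $v$ to $P$, then adding that edge first would give $\Delta\le6-12+3=-3$.
\end{proof}

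A {\em tip} is a marked $3$-vertex in $Y$. Its {\em pendant neighbor} is the other end of its unmarked edge. Note that a tip lies on no square.

\begin{lem}\label{tips}
Let $x$ be a tip whose pendant neighbor $p$ is in $Y$.
\begin{enumerate}[(1)]
\item The vertex $p$ is not a tip.
\item The vertex $p$ is marked.
\item If $p$ is a $4$-vertex on a marked triangle of $G[Y]$, then $p$ is not the pendant neighbor of another tip $x'$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following observation.
\begin{quote}
$(*)$ A deleted tip can be restored and colored whenever its pendant neighbor does not have color $1$.
\end{quote}
Indeed, if the other two vertices of its triangle both have color $1$, give the tip the color in $\{2,3\}$ not used on its pendant neighbor. Otherwise give it color $1$. This creates at most one monochromatic edge. That edge is marked, it is the only monochromatic edge of its triangle, and each of its ends has gained a marked triangle.

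(1) Suppose that $p$ is a tip. The set $V\setminus\{x,p\}$ is closed, so $G-\{x,p\}$ has an extension. If each of $x$ and $p$ sees both $2$ and $3$ on its triangle, color both with $1$. Otherwise one of them can take a color from $\{2,3\}$ that is absent from its triangle, and $(*)$ applies to the other. Either way we get an extension of $G$.

(2) and (3). Suppose that one of them fails. If $p$ lies on a light edge, then no extension of $G-x$ gives it color $1$, and $(*)$ applies. So assume that it does not. Form a system $G^*$ by deleting the two marked edges at $x$ and precoloring $x$ with $1$. In case (2), declare $xp$ light. In case (3), leave $xp$ as an ordinary edge and delete $x'$. In an extension of $G^*$ the vertex $p$ does not have color $1$, so $(*)$ yields an extension of $G$. It remains to show that $G^*$ is admissible.

Condition (A2) follows from Lemma~\ref{degree}(2). Flatness is unaffected, since tips lie on no squares. The new precolored vertex adds $6$ to both sides of (A1), and to both terms of $\eps(X,W)$ when $x\in W$. So the only loss comes from the edge $xp$. It is $3$ in case (2) and $4$ in case (3), and it occurs only when $p\in X$ and, for (A3), $x\in W$. By \eqref{room1} and \eqref{room2}, it suffices to show that $\sigma(U)$ covers the loss, where $U=Y\setminus X$ or $U=Y\cap W$. This set contains $x$ but not $p$. As $x$ is marked, Lemma~\ref{gap} gives $\sigma(U)\ge3$, which settles (2).

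In case (3) we also have $x'\in U$. For $U=Y\cap W$ this is because $px$ and $px'$ are consecutive around $p$. Choose $v_0\ne p$. Then $\sigma(U)-\sigma(U\cup\{p\})$ equals $6$, $2$ or $1$, according as $p$ has $0$, $1$ or $2$ neighbors in $G-U$. If $U\cup\{p\}=Y$, the difference is $6$. Otherwise $\sigma(U\cup\{p\})\ge3$. In both cases $\sigma(U)\ge4$.
\end{proof}

\begin{lem}\label{square}
Let $Q=abcd$ be a square, where $c\in Y$ is an unmarked $3$-vertex whose third neighbor $c'$ is in $Y$. Then neither of the following holds:
\begin{enumerate}[(i)]
\item $a$ is an unmarked vertex of $Y$;
\item $a,b\in P$ and $\varphi(a)\ne\varphi(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (i) or (ii) holds. By Lemma~\ref{degree}(3), and by symmetry in case (i), we may assume that $d\in Y$. We have $c'\ne a$, since otherwise $acd$ is an unmarked triangle of $G[Y]$.

We first show that $ac'$ is not an edge. If it is an unmarked edge, then in an extension of $G-c$ the color of $a$ differs from those of $b,d,c'$, and we can give it to $c$. If it is a marked edge, then (ii) holds. Put $X=\{c,c'\}$. Adding $X$ and the edges $bc,cc',c'a$ to $G[P]$, in this order, leaves $\pi$ unchanged, and any further edge lowers it. So $\sigma(Y\setminus X)\le2$, with equality only if the third vertex of the marked triangle on $ac'$ lies in $Y\setminus X$. Since $d\in Y\setminus X$, this contradicts Lemma~\ref{gap}.

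Let $G'$ be obtained by identifying $c$ with $a$ across $Q$. That is, delete $c$ and draw an unmarked edge $ac'$ through $Q$ and along $cc'$. The faces of $G'$ correspond to the faces of $G$ other than $Q$, with $c$ replaced by $a$ on their boundaries. Take as squares the faces that correspond to squares. They are bounded by $4$-cycles because $ac'\notin E(G)$. Thus $G'$ is a system, with uncolored set $Y'=Y\setminus\{c\}$. An extension of $G'$ gives one of $G$ by coloring $c$ like $a$. So it suffices to prove that $G'$ is admissible. We use primes for quantities computed in $G'$.

Condition (A2) follows from Lemma~\ref{degree}(2). Corresponding faces have equal weights and $s(Q)=0$, so $\pi'(G')=\pi(G)$. A subgraph of $G-c$ has the same flat faces in both systems. Hence $P$ is closed in $G'$, its subsets keep their potentials, and $\lambda'=\lambda$.

The faces of $G[Y]$ arise from the faces of $G$ by merging those that share a vertex of $P$. Passing to $G'$ preserves all incidences between $P$ and the faces other than $Q$. Moreover, the vertices of $P$ on $Q$ also lie on the other face along $ab$. Therefore each bounded face $W'$ of $G'[Y']$ corresponds to a union of bounded faces of $G[Y]$, containing the same vertices of $P$ and, apart from $Q$, the same faces of $G$. It follows that $\eps'(Y',W')\ge0$.

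Choose $v_0\notin\{c,d\}$. Then $v_0$ is still incident with the unbounded face of $G'[Y']$. Indeed, if $v_0$ lies on $Q$ and $Q$ is in the unbounded face of $G[Y]$, then $b\in P$ and $v_0=a$, and the other face along $ab$ is in that unbounded face too. So \eqref{room1} and \eqref{room2} hold for $G'$, and (A1) and (A3) will follow once we prove that
\[
\sigma'(U)\ge0\quad\text{for all }U\subseteq Y'.
\]
By additivity we may assume that $U$ lies in a single face of $G'-U$. Put $U^+=U\cup\{c\}$.

\smallskip
\noindent{\bf Case 1.} $a\in U$ or $c'\in U$. Then $G'-U=G-U^+$, and $\sigma'(U)=\sigma(U^+)\ge0$.

\smallskip
\noindent{\bf Case 2.} $a,c'\notin U$, and at most one of $b,d$ is in $U$. If neither is, then $G'-U$ has one vertex, two edges and one flat face fewer than $G-U$, so $\sigma'(U)=\sigma(U)\geq 0$. If exactly one is, then $G'-U$ has one vertex and one edge fewer than $G-U$, and the flat faces of the two graphs correspond. So $\sigma'(U)=\sigma(U)-2\ge0$ by Lemma~\ref{gap}.

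\smallskip
\noindent{\bf Case 3.} $a,c'\notin U$ and $b,d\in U$. Here (i) holds, so $a\in Y$. The faces of $G'$ on the two sides of $ac'$ are incident with $b$ and $d$, respectively, so they lie in the same face of $G'-U$. Thus $ac'$ is a bridge of $G'-U$. Hence $a$ and $c'$ lie in different components of $G-U^+$, and $\sigma'(U)=\sigma(U^+)-4$.

Let $X_1$ be the set of vertices of $Y$ in the component of $G-U^+$ containing $a$, and let $X_2=Y\setminus(U^+\cup X_1)$. The sets $U_i=Y\setminus X_i$ are nonempty proper subsets of $Y$, with union $Y$ and intersection $U^+$. No edge joins $X_1$ to $X_2$, so Proposition~\ref{basic}(d) gives
\[
\sigma(U^+)\ge\sigma(U_1)+\sigma(U_2)-\sigma(Y).
\]
If both $\sigma(U_i)$ are at least $3$, then $\sigma(U^+)\ge4$. Otherwise $\sigma(U_i)=2$ for some $i$. By Lemma~\ref{gap}, $U_i$ meets no marked triangle and no light edge, and $\lambda[v_0\in U_i]=0$. The same is then true of $U^+$, so $\sigma(U^+)$ is even. As $U^+$ has neighbors in two components of $G-U^+$, Lemma~\ref{gap} gives $\sigma(U^+)>2$. So again $\sigma(U^+)\ge4$.
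\end{proof}

\section{Discharging Procedure}\label{discharging}

We now complete the proof of Theorem~\ref{ext}. An edge, marked triangle or square is {\em inner} if all its vertices are in $Y$, and {\em crossing} if it meets both $Y$ and $P$. Give each $v\in Y$ the initial charge
\[
\mu(v)=2d(v)-6+\tfrac43|N(v)\cap P|-\tfrac56[v\text{ lies on a light edge}].
\]
Inner marked triangles get $-3$ and crossing ones get $-\frac52$. Inner squares get $-2$ and crossing ones get $-\frac53$. An inner edge contributes $4$ to the total charge, and a crossing edge contributes $\frac56\cdot4$, or $\frac56\cdot3$ if it is light. Since $P$ is closed, (A1) gives
\begin{equation}\label{total}
\sum\mu=-\tfrac16\pi_0(Y)-\tfrac56\bigl(\pi(G)-\pi(P)\bigr)\le\frac{10-\pi_0(Y)}6 .
\end{equation}

Each vertex $v\in Y$ sends charge as follows.
\begin{enumerate}
\item[(R1)] Let $v$ be marked.
\begin{enumerate}
\item[(R1.1)] It gives $1$, $\frac54$ or $\frac52$ to each incident marked triangle with $0$, $1$ or $2$ vertices in $P$, respectively.
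\item[(R1.2)] It gives $1$ to each tip of which it is the pendant neighbor.
\item[(R1.3)] It gives $1$ to each incident inner square, and $\frac53$ to each square containing a crossing edge at $v$.
\end{enumerate}
\item[(R2)] An unmarked $4^+$-vertex $v$ gives $\frac12$ to each incident inner square, and $\frac56$ to each square containing a crossing edge at $v$.
\item[(R3)] An unmarked $3$-vertex $v$ with a neighbor in $P$ gives $\frac12$ to each incident inner square, and $\frac56$ to each square containing both the crossing edge at $v$ and a monochromatic edge of $G[P]$.
\end{enumerate}

\begin{lem}
Every unmarked vertex $v\in Y$ ends with nonnegative charge.
\end{lem}

\begin{proof}
By Lemma~\ref{degree}, $d(v)\ge3$ and $v$ lies on at most one crossing edge. Such an edge adds $\frac12$ to $2d(v)-6$ if it is light, in which case it lies on no square, and adds $\frac43$ otherwise. If $d(v)\ge4$, the claim follows from $2d(v)-6\ge\frac12d(v)$ and $\frac43\ge2(\frac56-\frac12)$.

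Let $d(v)=3$. If $v$ has no neighbor in $P$, its charge stays $0$. Otherwise let $b$ be that neighbor. Then $v$ lies on at most one inner square, which settles the case where $vb$ is light. Suppose that two squares each contain $vb$ and a monochromatic edge of $G[P]$. These monochromatic edges are unmarked and incident with $b$, so they coincide by (G3). Then $b$ has degree $2$ and is unmarked, contrary to (G2). Hence $v$ gives at most $\frac12+\frac56=\frac43$.
\end{proof}

\begin{lem}
Every marked vertex $v\in Y$ ends with nonnegative charge, and with positive charge if it lies on a crossing marked triangle.
\end{lem}

\begin{proof}
Let $v$ lie on $h\ge1$ marked triangles and $j$ unmarked edges, and let it be the pendant neighbor of $i$ tips.

We first account for the crossing edges. An unmarked one brings $\frac43=2(\frac53-1)$, so we may count each payment in (R1.3) as $1$. The crossing edges at $v$ of a marked triangle bring $\frac43$ or $\frac83$, while the payment in (R1.1) exceeds $1$ by $\frac14$ or $\frac32$, respectively. So we may count each payment in (R1.1) as $1$, and a crossing marked triangle leaves $v$ a surplus greater than $1$.

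Apart from this surplus, $v$ has $2(2h+j)-6-h=3h+2j-6$ after (R1.1). A square at $v$ uses two consecutive unmarked edges, neither of which leads to a tip. Hence $v$ pays at most $j-1$ under (R1.2) and (R1.3) if $i<j$, and pays $j$ if $i=j$. It can afford this when $h\ge2$ or $j\ge3$.

Let $h=1$ and $j=2$. Then $v$ has $1$, which suffices unless $i=2$. In that case its triangle is crossing by Lemma~\ref{tips}(3), and the surplus covers the second unit.

Finally, let $h=j=1$. Then $v$ is a tip with $-1$, and it pays nothing more by Lemma~\ref{tips}(1). If its pendant neighbor is in $P$, it keeps the $\frac43$ brought by that edge. Otherwise it receives $1$ by Lemma~\ref{tips}(2) and (R1.2).

In every case at most $1$ of the surplus was used, which gives the second assertion.
\end{proof}

\begin{lem}
Every inner or crossing marked triangle or square ends with nonnegative charge.
\end{lem}

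\begin{proof}
For triangles this is immediate from (R1.1).

An inner square receives at least $1$ from each pair of opposite vertices. This is clear if one of the two is marked. If both are unmarked, then by Lemma~\ref{square}(i) each is a $4^+$-vertex or has a neighbor in $P$, and so gives $\frac12$.

Let $Q$ be a crossing square. By Lemma~\ref{degree}(3), $Q$ meets $P$ in one vertex or in two consecutive vertices. So exactly two vertices $u,w\in Y$ lie on crossing edges of $Q$. If one of them is marked, it gives $\frac53$. Assume that both are unmarked, so that neither has a second neighbor in $P$. If $Q$ has one vertex in $P$, then $u$ and $w$ are opposite, and both are $4^+$-vertices by Lemma~\ref{square}(i). If $Q$ has two vertices in $P$, then by Lemma~\ref{square}(ii) either both $u$ and $w$ are $4^+$-vertices, or the edge of $Q$ in $G[P]$ is monochromatic. In all these cases $Q$ receives $2\cdot\frac56$.
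\end{proof}

By \eqref{total} and the last three lemmas, $\pi_0(Y)\le10$, and the inequality is strict if some marked triangle is crossing. On the other hand, Euler's formula, as in Proposition~\ref{basic}(a), gives
\[
\pi_0(Y)=12+\sum_W\bigl(d(W)+6k(W)-12+3[W\text{ is a marked triangle}]+2[W\text{ is a square}]\bigr),
\]
where $W$ ranges over the faces of $G[Y]$. By (A3) and Lemma~\ref{short}, the term of each bounded face is nonnegative. So the unbounded face $O$ satisfies
\[
d(O)+6k(O)\le\pi_0(Y)\le10 .
\]
Since $|Y|\ge2$, the boundary of $O$ is a path with one or two edges, a triangle, or a $4$-cycle.

If it is a path, then it is all of $G[Y]$. By Lemma~\ref{degree}, its ends are tips on crossing marked triangles. A path with one edge contradicts Lemma~\ref{tips}(1). A path with two edges has $\pi_0(Y)=10$, contrary to the strict inequality.

If it is a triangle, then it is marked by Lemma~\ref{short}, and hence is all of $G[Y]$. Each of its vertices has a neighbor in $P$. Add to $G[P]$ the three vertices, one crossing edge at each, the edges of the triangle, and then any remaining edges. Proposition~\ref{basic}(b) gives $\pi(G)-\pi(P)\le18-24+3=-3$, contrary to (A1).

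So it is a $4$-cycle, with vertex set $X$ and interior $W$. It has no chord, because the triangles of $G[Y]$ are marked and hence edge-disjoint. By \eqref{room2} and Lemma~\ref{short}, $\sigma(Y\cap W)\le\eps(X,W)\le0$, so $Y=X$ by Lemma~\ref{gap}. As $\pi_0(Y)=10$, no marked triangle is crossing, and each vertex of $Y$ has exactly one neighbor in $P$. Each vertex of the $4$-cycle thus has two available colors. An even cycle can be properly colored from any lists of size two, so $G$ has an extension. This contradiction proves Theorem~\ref{ext}, and with it Theorems~\ref{main} and~\ref{main-1}. \qed

\end{document}
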